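\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\newenvironment{definition}{\begin{Def}\rm}{\end{Def}}
\newtheorem{Note}[theorem]{Note}
\newenvironment{note}{\begin{Note}\rm}{\end{Note}}
\newtheorem{Problem}[theorem]{Problem}
\newenvironment{problem}{\begin{Problem}\rm}{\end{Problem}}
\newcommand{\qed}{\hfill\mbox{$\Box$}}
\newenvironment{proof}{\medskip\noindent{\bf Proof.\ }}{\qed\medskip}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of {#1}.\ }}{\qed\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\th}{\theta}

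\begin{document}

\begin{center}
\LARGE\bf Positive definite tridiagonal pairs
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\begin{center}\bf Abstract\end{center}
A tridiagonal pair consists of two diagonalizable linear maps with no common
proper nonzero invariant subspace, each block tridiagonal on the eigenspaces of
the other. A sharp tridiagonal pair is determined by its parameter array, and
it carries a symmetric bilinear form for which both maps are self-adjoint.
For the pairs that come from $Q$-polynomial distance-regular graphs, this form
is real and positive definite. We determine which parameter arrays give a
positive definite form when both eigenvalue sequences are monotone, and also
when one of them is geometric. These cases include every irreducible module for
the subconstituent algebra of a distance-regular graph that has classical
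parameters, or is $Q$-polynomial in the natural ordering. The answer is in
terms of the roots of the Drinfel'd polynomial. Outside one family, the roots
must be real and separated, and we give the exact inequalities. In the
remaining family there are complementary series, and our result classifies the
finite-dimensional irreducible unitary modules for a real form of the
$q$-Onsager algebra. For arbitrary eigenvalue sequences with $q$ not a root of
unity, we obtain a finite recursion that decides positivity.
\end{quote}

\section{Tridiagonal pairs and positivity}

In this paper $V$ is a nonzero finite-dimensional vector space over $\R$.

\begin{definition}\cite{ITT}
Linear maps $A,A^*:V\to V$ form a {\em tridiagonal pair} if (i)--(iv) hold.
\begin{itemize}
\item[(i)] Both maps are diagonalizable.
\item[(ii)] The eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that
$A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$, with $V_{-1}=V_{d+1}=0$.
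\item[(iii)] Condition (ii) also holds with $A$ and $A^*$ interchanged.
\item[(iv)] The only subspaces invariant under both maps are $0$ and $V$.
\end{itemize}
The pair is {\em sharp} if $\dim V_0=1$. The star does not indicate an adjoint.
\end{definition}

Nomura and Terwilliger \cite{NT:sharp} studied the parameter array of a sharp
pair. They showed that if this array determines the pair, then $V$ has a
nondegenerate symmetric bilinear form $\ip{\;,\,}$, unique up to a scalar, for
which $A$ and $A^*$ are self-adjoint. They verified the hypothesis in
\cite{NT:structure}. With Ito \cite{INT} they then found all the parameter
arrays.

The subject grew out of the program of Bannai and Ito \cite{BI} to classify the
$Q$-polynomial distance-regular graphs. The adjacency and dual adjacency
matrices of such a graph act as a tridiagonal pair on each irreducible module
for its subconstituent algebra \cite{ITT,T:sub}. These matrices are Hermitian,
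and the classification in \cite{INT} does not see this property.

\begin{definition}
A sharp tridiagonal pair over $\R$ is {\em positive} if some scalar multiple of
$\ip{\;,\,}$ is positive definite.
\end{definition}

The complexifications of the positive pairs are exactly the tridiagonal pairs
of Hermitian matrices; see Note \ref{note:herm}. Our subject is the following
problem.

\begin{problem}\label{prob:main}
Classify the positive tridiagonal pairs.
\end{problem}

We solve Problem \ref{prob:main} in closed form when both eigenvalue sequences
are monotone, and when one of them is geometric (Theorems \ref{thm:convex},
\ref{thm:geom}, \ref{thm:hyp}). We solve it by a finite recursion in all other
cases where the parameter $q$ is not a root of unity (Theorem \ref{thm:rule}).
The non-monotone case with $q$ a root of unity remains open. There we prove
only a necessary condition (Theorem \ref{thm:real}), and only under assumption
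\eqref{eq:regular} below, which excludes $q=-1$.

\begin{note}
When all eigenspaces have dimension one, positivity is a sign condition on the
entries of a tridiagonal matrix; Tang \cite{Tang} studied the Witt index in
that case. For pairs of Krawtchouk type the answer can be read off from the
representation theory of the Onsager algebra \cite{DR,IT:Krawt}. Positivity on
the first subconstituents of a graph underlies the Terwilliger polynomial
\cite{GK}. Explicit pairs of more general shape appear in
\cite{BC,CGT,IT:aug}, but we know of no earlier solution to Problem
\ref{prob:main} for them. Our method is to deform a pair until it becomes
reducible. This is a standard approach to unitary duals of $p$-adic groups; see
Tadi\'c \cite{Tadic}, Barbasch and Moy \cite{BM}, and Lapid, Mui\'c and Tadi\'c
\cite{LMT}. The particular deformation in Section \ref{sec:slide} is due to Ito
and Terwilliger \cite{IT:aug} when $q$ is not a root of unity.
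\end{note}

\section{Tridiagonal systems and the Drinfel'd polynomial}

Let $A,A^*$ be a sharp tridiagonal pair on $V$. By \cite{ITT} the two maps have
the same number $d+1$ of eigenspaces. Choose orderings as in (ii), (iii) above,
and write $E_i,E^*_i$ for the primitive idempotents and $\th_i,\th^*_i$ for the
eigenvalues. We call
$\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)$ a {\em system} of
{\em diameter} $d$, and we put $\dim\Phi=\dim V$. Each of
$E_0,E_d,E^*_0,E^*_d$ has rank one \cite{ITT}. By \cite[Theorem 1.3]{NT:shape},
\begin{equation}\label{eq:2d}
\dim\Phi\le 2^d.
\end{equation}
Reversing the $E_i$, reversing the $E^*_i$, or interchanging starred and
unstarred objects gives systems $\Phi^\Downarrow$, $\Phi^\downarrow$, $\Phi^*$.
The systems obtained by composing these operations are the {\em relatives} of
$\Phi$.

Put $\tau_n(\lambda)=\prod_{j<n}(\lambda-\th_j)$. By
\cite[Theorem 7.5]{NT:sharp} the {\em split sequence} of $\Phi$ is given by
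\begin{equation}\label{eq:zeta}
\zeta_n=\tr(\tau_n(A)E^*_0)\prod_{j=1}^n(\th^*_0-\th^*_j)\qquad(0\le n\le d).
\end{equation}
The three sequences $\th_i,\th^*_i,\zeta_i$ make up the {\em parameter array}.

By \cite[Theorem 11.1]{ITT} there is a real number $\beta$ such that
\begin{equation}\label{eq:rec}
\th_{i+3}-\th_i=(\beta+1)(\th_{i+2}-\th_{i+1}),\qquad
\th^*_{i+3}-\th^*_i=(\beta+1)(\th^*_{i+2}-\th^*_{i+1})
\end{equation}
for $0\le i\le d-3$. Write $\beta=q+q^{-1}$ and
$[t]=(q^{t/2}-q^{-t/2})/(q^{1/2}-q^{-1/2})$, with $[t]=t$ if $q=1$. Put
$[n]!=[1][2]\cdots[n]$. From now on we assume that
\begin{equation}\label{eq:regular}
[n]\ne0\qquad(1\le n\le d+1).
\end{equation}
For $d\ge3$ this excludes only the cases $q=-1$ and $q^{d+1}=1\ne q$. For
$d\le2$ we fix any nonzero $\beta$ that satisfies \eqref{eq:regular}. By
\eqref{eq:rec},
\begin{equation}\label{eq:sum}
\frac{\th_j-\th_i}{[j-i]}\quad\text{and}\quad\frac{\th^*_j-\th^*_i}{[j-i]}
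\quad\text{depend only on } i+j\qquad(i<j).
\end{equation}

\begin{definition}
A {\em frame} $F$ consists of $\beta$, two sequences $\{\th_i\}_{i=0}^d$,
$\{\th^*_i\}_{i=0}^d$ of distinct real numbers satisfying \eqref{eq:rec}, and
real {\em endpoints} $x_-,x_+$ such that
$(\th_d-\th_0)(\th^*_d-\th^*_0)=[d]^2(x_+-x_-)$. The {\em nodes} of $F$ are the
real numbers
\[
z_{i+j}=x_-+\frac{(\th_j-\th_i)(\th^*_j-\th^*_i)}{[j-i]^2}\qquad(0\le i<j\le d).
\]
\end{definition}

Thus $z_d=x_+$. A system determines its frame up to a common translation of
the endpoints. Having chosen the frame, we define the {\em Drinfel'd
polynomial}
\begin{equation}\label{eq:P}
P(x)=\sum_{n=0}^d\frac{(-1)^n\zeta_n}{[n]!^2}\prod_{j=n+1}^d(x-z_j).
\end{equation}
This is the polynomial of \cite{IT:drin}, made monic after the substitution
$\lambda=\th_0\th^*_d+\th_d\th^*_0+[d]^2(x-x_-)$. We let $\Downarrow$ and
$\downarrow$ interchange the endpoints of a frame, and we let $*$ fix them.
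The main theorem of \cite{IT:drin} then says that {\em all relatives of $\Phi$
have the same polynomial $P$}. The classification of sharp pairs takes the
following form.

\begin{proposition}{\rm\cite[Theorem 3.1]{INT}}\label{prop:class}
The systems with frame $F$ correspond bijectively, up to isomorphism, to the
monic real polynomials $P$ of degree $d$ with $P(x_-)P(x_+)\ne0$.
\end{proposition}

We denote the corresponding system by $\Phi(F,P)$. By \eqref{eq:P} and
\cite[Theorem 8.1]{NT:sharp},
\begin{equation}\label{eq:trace}
\tr(E_dE^*_0)=\frac{[d]!^2\,P(x_+)}{\prod_{j=1}^d(\th^*_j-\th^*_0)(\th_d-\th_{d-j})}.
\end{equation}
In a positive system the idempotents are orthogonal projections, so this trace
lies in $(0,1]$.

\section{Strings}

In this section $q$ is not a root of unity. Up to additive constants we have
\begin{equation}\label{eq:bc}
\th_i=bq^i+cq^{-i},\qquad \th^*_i=b^*q^i+c^*q^{-i}.
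\end{equation}
We choose $x_-=(\beta-2)(bc^*+cb^*)$, and put $\Delta=(\beta-2)^2bcb^*c^*$ and
$x(w)=w+\Delta/w$. The nodes are then $z_n=(\beta-2)(bb^*q^n+cc^*q^{-n})$.

A {\em string} of length $\ell$ is the image, as a multiset, of a progression
$\{w,qw,\ldots,q^{\ell-1}w\}$ of nonzero complex numbers under the map
$w\mapsto x(w)$. Two strings are {\em linked} if they are the images of two
progressions, neither containing the other, whose union is again a progression
with ratio $q$. When $\Delta=0$ we also admit strings $\{0,\ldots,0\}$; these
are linked to each other and to no other string. From the classification in
\cite{IT:aug} we need only the following consequence. (The $q$ of that paper is
our $q^{1/2}$.)

\begin{proposition}{\rm\cite[Section 1.4]{IT:aug}}\label{prop:dim}
The roots of $P$, counted with multiplicity, split in a unique way into
pairwise unlinked strings. If the lengths of these strings are
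$\ell_1,\ldots,\ell_N$, then $\dim\Phi(F,P)=\prod_k(\ell_k+1)$.
\end{proposition}

We call these the {\em strings of $P$}. They are permuted by complex
conjugation. We call $P$ {\em generic} if its roots are simple and none
satisfies $x^2=4\Delta$. A string of given length is determined by the sum of
its elements, which can be any complex number. Failure to be generic is a
proper algebraic condition on these sums. Hence a small motion of the strings
makes $P$ generic while keeping it real.

\section{Statement of results}\label{sec:results}

Positivity is unaffected when we pass to a relative, or apply invertible real
affine maps to $A$ and $A^*$. We call systems related in this way
{\em equivalent}. We now introduce three families of frames.

\begin{definition}
Take a column of the following table, where $h>0$, and $h<\pi/2$ in the first
column.
\[
\begin{array}{c|cccccc}
q & e^{\sqrt{-1}\,h} & 1 & 1 & e^h & e^h & e^h\\ \hline
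\xi(t) & -\cos ht & t^2 & t & \cosh ht & \sinh ht & e^{ht}\\
J & [0,\pi/h] & [0,\infty) & \R & [0,\infty) & \R & \R
\end{array}
\]
Let $\nu_\pm=a\pm a^*$ lie in $J$, with $\nu_+-\nu_->d-1$. Put $s=1$ and
\[
\th_i=\xi(a+i-d/2),\qquad\th^*_i=[a^*+i-d/2]^2,\qquad x_\pm=\xi(\nu_\pm).
\]
We call this frame {\em convex}. We also count as convex the Krawtchouk frames
\[
\th_i=(\nu_+-\nu_-)i,\qquad \th^*_i=i,\qquad x_\pm=\nu_\pm\qquad(\nu_-<\nu_+),
\]
for which we put $q=1$, $\xi(t)=t$, $J=\R$ and $s=0$.
\end{definition}

\begin{theorem}\label{thm:convex}
Let $F$ be convex. Then $\Phi(F,P)$ is positive if and only if
$P=\prod_{k=1}^d(x-\xi(r_k))$ for real numbers $r_k$ such that
\[
\nu_-<r_1,\qquad r_k+s\le r_{k+1}\quad(1\le k<d),\qquad r_d<\nu_+.
\]
\end{theorem}

\begin{definition}
A frame is {\em geometric} if $q$ is real, $|q|>1$, and
\[
\th_{i+1}-\th_i=x_+q^{i+1-d}-x_-q^{-i},\qquad
\th^*_{i+1}-\th^*_i=q^i\qquad(0\le i<d).
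\]
\end{definition}

\begin{theorem}\label{thm:geom}
Let $F$ be geometric. Then $\Phi(F,P)$ is positive if and only if the roots of
$P$ are real and can be listed as $y_1,\ldots,y_d$ with
$|y_1|\ge\cdots\ge|y_d|$ so that {\rm(i)}, {\rm(ii)} hold.
\begin{itemize}
\item[\rm(i)] $y_j^2-\beta y_jy_k+y_k^2\ge0$ for $j\ne k$.
\item[\rm(ii)] $q^{k-1}(x_+-y_k)(y_k-x_-)>0$ for all $k$.
\end{itemize}
\end{theorem}

\begin{definition}
A frame is {\em hyperbolic} if $q=e^h>1$ and, for some real $a,a^*$,
\[
\th_i=\frac{\sinh h(a+i-d/2)}{\sinh(h/2)},\qquad
\th^*_i=\frac{\sinh h(a^*+i-d/2)}{\sinh(h/2)},\qquad
x_\pm=\pm2\cosh h\nu_\pm,
\]
where $\nu_\pm=a\pm a^*$.
\end{definition}

For a hyperbolic frame $\Delta=1$, and a string of length $\ell$ consists of
the numbers $2\cosh ht$ with
\begin{equation}\label{eq:exp}
t=\nu-\tfrac{\ell-1}2,\ \ \nu-\tfrac{\ell-3}2,\ \ \ldots,\ \ \nu+\tfrac{\ell-1}2.
\end{equation}
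Its {\em center} $\nu$ is defined up to sign and modulo $2\pi\sqrt{-1}/h$. We
speak of a {\em right} string if $\nu$ can be chosen real. We then take
$\nu\ge0$, call the numbers \eqref{eq:exp} the {\em exponents} of the string,
and call their absolute values its {\em moduli}. The negative of a right string
is a {\em left} string. All other strings are {\em free}.

\begin{definition}\label{def:adm}
A {\em configuration} $(C;c)$ consists of a finite multiset $C$ of pairwise
unlinked right strings and a real number $c$, such that $|c|$ is not a modulus
of any of them. For $S\in C$ let $n(S)$ count the moduli of $S$ that exceed
$|c|$, with multiplicity. The configuration is {\em admissible} if (i)--(iii)
hold.
\begin{itemize}
\item[(i)] If $n(S)$ is even and positive, then $S$ has center less than $1/2$.
\item[(ii)] For each $\ell$, list the centers of the strings of length $\ell$
with $n(S)$ odd as $\nu_1,\ldots,\nu_m$, in order of nondecreasing distance
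from $1/2$. Then $m$ is even, and $\nu_2,\nu_4,\ldots,\nu_m$ are less than
$1/2$.
\item[(iii)] Let $C^0$ consist of the strings with $n(S)=0$. If $C^0$ is
nonempty, take a longest member $S$ among those that contain the largest
modulus of $C^0$, and let $S$ have length $\ell$ and center $\nu$. Then
$(C^0\setminus S;\ \nu-\frac{\ell+1}2)$ is admissible.
\end{itemize}
\end{definition}

We check in Section \ref{sec:hyp2} that the pair in (iii) is a configuration.

\begin{theorem}\label{thm:hyp}
Let $F$ be hyperbolic. Let $C_+$ consist of the right strings of $P$, and let
$C_-$ consist of the negatives of its left strings. Then $\Phi(F,P)$ is
positive if and only if $(C_+;\nu_+)$ and $(C_-;\nu_-)$ are admissible and the
center $\nu$ of each free string satisfies $|\mathrm{Re}\,\nu|<1/2$.
\end{theorem}

For example, two right strings of length one with centers $\nu_1\le\nu_2$ are
admissible when $\nu_2<|c|$ and $\nu_1<|\nu_2-1|$, and when $|c|<\nu_1$ and
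$\nu_1+\nu_2<1$, and in no other case.

\begin{note}
Let $\beta>2$ and $\varrho>0$. Consider the $q$-Onsager relation
\[
[A,\,A^2A^*-\beta AA^*A+A^*A^2-\varrho A^*]=0,
\]
together with its image under $A\leftrightarrow A^*$. An irreducible pair of
Hermitian matrices that satisfies both is a tridiagonal pair \cite{T:qSerre}.
Its eigenvalues are as in \eqref{eq:bc} with $bc<0$ and $b^*c^*<0$. So Theorem
\ref{thm:hyp} classifies these pairs.
\end{note}

The next lemma describes the scope of the three theorems.

\begin{lemma}\label{lem:scope}
Suppose that both eigenvalue sequences of a system are monotone, and take
$\beta=2$ if $d\le2$. Then \eqref{eq:regular} holds, and the system is
equivalent to one with a convex, geometric or hyperbolic frame.
\end{lemma}

\begin{proof}
Monotonicity and \eqref{eq:rec} give $\beta>0$. Up to reversal and an affine
map, each sequence has the form $\xi(a+i-d/2)$ with $\xi$ in the table. Its
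successive differences are proportional to the values of $\xi'$ at $d$ points
with unit spacing. So we may take $a\pm(d-1)/2$ in the interior of $J$. In the
first column we may also take $a\le\pi/(2h)$. There $(d-1)h<\pi$ and $2h<\pi$,
which gives \eqref{eq:regular}.

If one of the two functions is even, let it describe $\th^*$. If both are even,
arrange $a^*\le a$. We obtain a convex frame. Otherwise both functions are
linear, or one is exponential, or both are $\sinh$. These cases give
Krawtchouk, geometric and hyperbolic frames.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a $Q$-polynomial distance-regular graph of diameter at least
$3$. Assume that its $Q$-polynomial ordering lists the eigenvalues in
decreasing order, or that this ordering comes from classical parameters. Then
each irreducible module for its subconstituent algebra is described, up to
equivalence, by Theorem \ref{thm:convex}, \ref{thm:geom} or \ref{thm:hyp}.
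\end{corollary}

\begin{proof}
The eigenvalue sequences of the module are consecutive subsequences of those of
$\Gamma$. For the decreasing ordering the dual eigenvalues also decrease
\cite[Section 13.2]{Godsil}, so Lemma \ref{lem:scope} applies. This includes
classical parameters with base $b=1$. For any other base we have $|b|\ge2$, and
$\th^*_i$ is an affine function of $b^{-i}$ \cite[Sections 6.2, 8.4]{BCN}. This
gives a geometric frame.
\end{proof}

Our last statement needs no hypothesis on the order of the eigenvalues.

\begin{theorem}\label{thm:real}
If a positive system is not equivalent to one with a hyperbolic frame, then all
roots of its Drinfel'd polynomial are real.
\end{theorem}

For later use we record the nodes of $F$ and $F^\Downarrow$ in the three
families:
\begin{equation}\label{eq:nodes}
\begin{array}{c|ccc}
 & \text{convex} & \text{geometric} & \text{hyperbolic}\\ \hline
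z_{d+n} & \xi(\nu_++sn) & q^nx_+ & 2\cosh h(\nu_++n)\\
z^\Downarrow_{d+n} & \xi(\nu_--sn) & q^nx_- & -2\cosh h(\nu_--n)
\end{array}
\end{equation}
For convex frames with $s=1$ this follows from $[u]^2-[v]^2=[u-v][u+v]$ and
\[
\xi(u)-\xi(v)=[u-v]\bigl(\xi(\tfrac{u+v+1}2)-\xi(\tfrac{u+v-1}2)\bigr).
\]
The other cases follow by direct substitution.

\section{The Gram form}

Fix a frame $F$. By a {\em model} for $F$ we mean a pair of diagonalizable maps
$A,A^*$ on a finite-dimensional real space, with eigenvalues among the $\th_i$
and the $\th^*_i$ respectively, such that $E^*_0$ has rank one and
\[
E_iA^*E_j=0=E^*_iAE^*_j\qquad(|i-j|>1).
\]
Other idempotents may vanish, and the model may be reducible. Formulae
\eqref{eq:zeta}, \eqref{eq:P} attach a polynomial $P$ to each model.

Let $X$ be a noncommutative real polynomial in $A,A^*$. The models are modules
for the algebra $T$ of \cite{NT:structure}. By Theorem 2.6 of that paper,
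$e^*_0Te^*_0$ is commutative and is generated by the elements
$e^*_0\tau_n(a)e^*_0$. Hence there is a polynomial $\omega_{F,P}(X)$ in the
coefficients of $P$ such that
\[
\tr(E^*_0X)=\omega_{F,P}(X)
\]
in every model. By Proposition \ref{prop:class} it is unique. We use it to
define $\omega_{F,P}$ for all monic real $P$ of degree $d$. Note that
$\omega_{F,P}=\omega_{F^\Downarrow,P}$. Let $X^\dagger$ be obtained from $X$ by
reversing all words. We call $(X,Y)\mapsto\omega_{F,P}(X^\dagger Y)$ the
{\em Gram form}.

\begin{lemma}\label{lem:gram}
\begin{itemize}
\item[\rm(i)] The Gram form of a system $\Phi$ has rank $\dim\Phi$. It is
positive semidefinite if and only if $\Phi$ is positive.
\item[\rm(ii)] If the Gram form of $\Phi$ is a pointwise limit of Gram forms of
positive systems, then $\Phi$ is positive.
\item[\rm(iii)] Along a path of systems with constant dimension and continuous
Gram form, either all the systems are positive or none is.
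\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ span $E^*_0V$. The eigenspaces of $A^*$ are mutually orthogonal, so we
can scale the form to get $\ip{v,v}=1$. Then
$\tr(E^*_0X^\dagger Y)=\ip{Xv,Yv}$, and the vectors $Xv$ fill $V$. This gives
(i) and (ii). For (iii), choose at one point of the path $\dim\Phi$ words with
nonsingular Gram matrix. Near that point, this matrix has constant signature
and represents the whole form.
\end{proof}

\begin{note}\label{note:herm}
A tridiagonal pair of Hermitian matrices is sharp by \cite{NT:structure}, and
its parameter array is real by \eqref{eq:zeta}. So it is the complexification
of a real system, whose Gram form is positive semidefinite.
\end{note}

Proposition \ref{prop:dim} and Lemma \ref{lem:gram}(iii) give the following.

\begin{lemma}\label{lem:move}
Let $q$ not be a root of unity, and fix $F$. Move the strings of $P$
continuously, so that they stay pairwise unlinked, $P$ stays real, and
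$P(x_\pm)\ne0$. Then the positivity of $\Phi(F,P)$ does not change.
\end{lemma}

We next consider a root at an endpoint.

\begin{lemma}\label{lem:strip}
Suppose $P(x_+)=0$. Form a frame $F_1$ by deleting $\th_d,\th^*_d$ and keeping
$x_-$. Then $\omega_{F,P}=\omega_{F_1,P_1}$, where $P_1=P/(x-x_+)$.
\end{lemma}

\begin{proof}
A system $\Phi(F_1,P_1)$ is a model for $F$ with $\zeta_d=0$. By \eqref{eq:P}
its polynomial as such a model is $(x-x_+)P_1$. So the identity holds for a
dense set of $P_1$, and therefore for all.
\end{proof}

\begin{definition}\label{def:pieces}
Suppose $P(x_+)=0\ne P(x_-)$. Repeat the step in Lemma \ref{lem:strip} until
the current endpoint $x_+$ is not a root of the current polynomial. This
removes roots $z_d,z_{d-1},\ldots$ and leaves a system $\Phi'$. Applying the
same procedure to $F^{\downarrow\Downarrow}$ deletes eigenvalues from the other
end, removes roots $z_d,z_{d+1},\ldots$, and leaves a system $\Phi''$. We call
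$\Phi',\Phi''$ the {\em pieces} of $(F,P)$. We list their eigenvalues in the
order inherited from $F$.
\end{definition}

\section{Sliding an endpoint}\label{sec:slide}

\begin{definition}
A {\em slide of $x_-$} is a continuous path of frames $F_t$ along which $d$,
$\beta$ and the nodes are constant. A {\em slide of $x_+$} is the image of such
a path under $\Downarrow$.
\end{definition}

The operation $\downarrow\Downarrow$ reverses the list of nodes, so it
preserves both kinds of slides. By \eqref{eq:nodes}, varying $\nu_+$ alone in a
convex or hyperbolic frame, or $x_+$ alone in a geometric frame, is a slide of
$x_+$. The same holds for $x_-$.

\begin{proposition}\label{prop:slide}
Let $F_t$ be a slide, and fix $P$ such that $\Phi(F_t,P)$ exists for some $t$.
Then $\omega_{F_t,P}$ is continuous along the whole slide, and all the systems
$\Phi(F_t,P)$ that exist have the same dimension. In particular, positivity
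does not change until the moving endpoint meets a root of $P$.
\end{proposition}

\begin{proof}
We may assume that $x_-$ slides. Take one of the systems. By
\cite[Theorem 4.6]{ITT} we have $V=U_0\oplus\cdots\oplus U_d$ with
$U_0=E^*_0V$, and on $U_i$
\[
A=\th_i+R,\qquad A^*=\th^*_i+L,\qquad
RU_i\subseteq U_{i+1},\qquad LU_i\subseteq U_{i-1}.
\]
Keep $R$ and $L$, and define $A_t,A^*_t$ by the same formulae with the
eigenvalues of $F_t$. These maps are diagonalizable and $E^*_0$ has rank one.
On $U_0$ we have $\tau_n(A_t)=R^n$, and on $U_n$ we have
$E^*_0=L^n/\prod_{j=1}^n(\th^*_0-\th^*_j)$. So $\zeta_n$ is the eigenvalue of
$L^nR^n$ on $U_0$, which does not depend on $t$. Hence neither does $P$.

We claim that $A_t,A^*_t$ is a model for $F_t$. We may assume $d\ge2$, and we
suppress $t$. Extend the $\th_i$ in both directions by \eqref{eq:rec}. There is
a polynomial
\[
f(u,v)=(u-v)\bigl(u^2-\beta uv+v^2-\gamma(u+v)-\varrho\bigr)=\sum f_{jk}u^jv^k
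\]
such that $f(u,\th_i)=(u-\th_{i-1})(u-\th_i)(u-\th_{i+1})$ for all $i$. For
$0\le i$ and $i+2\le j\le d$ we have $f(\th_j,\th_i)\ne0$, because
\[
\th_j-\th_{i-1}=\frac{[j-i+1]}{[j-i-1]}(\th_{j-1}-\th_i)
\]
is nonzero by \eqref{eq:regular}. Put $Z=\sum f_{jk}A^jA^*A^k$. Since
$E_jZE_i=f(\th_j,\th_i)E_jA^*E_i$, the map $A^*$ is block tridiagonal if and
only if $Z=0$.

For a polynomial $g$, the map $g(A)$ acts on $U_i$ as
$\sum_kg[\th_i,\ldots,\th_{i+k}]R^k$, where the brackets denote divided
differences. We expand $Z$ on $U_i$ in this way, using $f(\th_j,\th_k)=0$ for
$|j-k|\le1$. The term $R^jLR^k$ then has coefficient zero unless $j+k=3$, in
which case the coefficient is $f_{jk}$. The terms $R^0$ and $R^1$ have
coefficient zero, and so does $R^3$ by \eqref{eq:rec}. Put
$D_i=\th_{i+1}-\th_i$ and $D^*_i=\th^*_{i+1}-\th^*_i$. The only value of $f$
that contributes to $R^2$ is
$f(\th_{i+2},\th_i)=(\beta+1)D_iD_{i+1}(D_i+D_{i+1})$. The coefficient of $R^2$
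is therefore
$(\beta+1)\bigl(D_i\th^*_i-(D_i+D_{i+1})\th^*_{i+1}+D_{i+1}\th^*_{i+2}\bigr)$.
Thus on $U_i$,
\[
Z=R^3L-(\beta+1)(R^2LR-RLR^2)-LR^3+(\beta+1)(D_{i+1}D^*_{i+1}-D_iD^*_i)R^2.
\]
Now $D_{i+1}D^*_{i+1}-D_iD^*_i=z_{2i+3}-z_{2i+1}$. So $Z$ does not depend on
$t$, and it vanishes for all $t$. The same computation applies with $A,A^*$
interchanged and the $U_i$ reversed. This proves the claim.

The models depend continuously on $t$, so $\omega_{F_t,P}$ does too. The Gram
form factors through the model, so its rank is at most $\dim V$. Since we may
start from any of the systems, they all have the same dimension.
\end{proof}

We say that a slide $F_t$ $(t<t_1)$ {\em ends in a collision} if the
eigenvalues converge as $t\to t_1$ and one of the two limiting sequences has a
repeated term.

\begin{lemma}\label{lem:collide}
Start from a positive system and slide $x_+$. If the slide ends in a collision,
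then $x_+$ meets a root of $P$ strictly before the collision.
\end{lemma}

\begin{proof}
Otherwise all systems along the slide are positive. Applying \eqref{eq:trace}
to $\Phi^\Downarrow$ and $\Phi^\downarrow$, we find that the nonzero constant
$|[d]!^2P(x_-)|$ is a lower bound for both
\[
\prod_{j>0}|\th_j-\th_0|\,|\th^*_j-\th^*_0|\qquad\text{and}\qquad
\prod_{j<d}|\th_j-\th_d|\,|\th^*_j-\th^*_d|.
\]
By \eqref{eq:sum}, any repetition in the limit forces a repetition that
involves index $0$ or index $d$. So one of these products tends to zero, a
contradiction.
\end{proof}

\section{Reaching a root}

We now compare a system with the two pieces into which it breaks.

\begin{proposition}\label{prop:glue}
Let $F_t$ $(0\le t\le1)$ be a slide of $x_+$. Suppose that $P(x_-)\ne0$, and
that $P(x_+)=0$ exactly when $t=0$. Put $\Phi_t=\Phi(F_t,P)$ for $t>0$, and let
$\Phi',\Phi''$ be the pieces of $(F_0,P)$.
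\begin{itemize}
\item[\rm(i)] If $\Phi_t$ is positive, then so are $\Phi'$ and $\Phi''$.
\item[\rm(ii)] Suppose that $\Phi',\Phi''$ are positive and that
$\dim\Phi_t\le\dim\Phi'+\dim\Phi''$. Then equality holds, and
$\tr(E_dE^*_d)>0$ in $\Phi_t$. Moreover $\Phi_t$ is positive if and only if
$\tr(E_dE^*_0)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $t\to0$. By Proposition \ref{prop:slide} and Lemma \ref{lem:strip}, the
functionals $\tr(E^*_0\,\cdot\,)$ and $\tr(E^*_d\,\cdot\,)$ of $\Phi_t$ tend to
the corresponding functionals of $\Phi'$ and $\Phi''$ respectively. This gives
(i).

For (ii) we may take $t$ small, since the two traces do not vanish for $t>0$.
The limit of $\tr(E_dE^*_d)$ is the same trace in $\Phi''$, which is positive.
Let $v,w$ span $E^*_0V,E^*_dV$, and scale so that $\ip{v,v}=1$ and
$\ip{w,w}=\epsilon=\pm1$. Choose words $X_j$ that give a basis of $\Phi'$ when
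applied to its $\th^*_0$-eigenvector. Choose words $Y_k$ likewise for $\Phi''$
and $\th^*_d$. The matrices $\ip{X_jv,X_{j'}v}$ and
$\epsilon\ip{Y_kw,Y_{k'}w}$ have positive definite limits. Also
\[
\ip{X_jv,Y_kw}^2=\epsilon\,\tr\bigl(E^*_0X_j^\dagger Y_kE^*_dY_k^\dagger X_j\bigr)\longrightarrow0,
\]
because $E^*_d$ is a polynomial in $A^*$ whose limit vanishes on $\Phi'$. So
for small $t$ the vectors $X_jv,Y_kw$ are linearly independent. By hypothesis
they form a basis, and $\Phi_t$ is positive exactly when $\epsilon=1$. Finally,
\[
\tr(E_dE^*_0)=\ip{E_dv,E_dv},\qquad \tr(E_dE^*_d)=\epsilon\ip{E_dw,E_dw}.
\]
As $E_d$ has rank one, $\epsilon$ is the sign of the product of these traces.
\end{proof}

\begin{theorem}\label{thm:rule}
In Proposition \ref{prop:glue}, assume that $q$ is not a root of unity and that
$P$ is generic. Then $\dim\Phi_t=\dim\Phi'+\dim\Phi''$. Consequently $\Phi_t$
is positive if and only if $\Phi'$ and $\Phi''$ are positive and the number
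\eqref{eq:trace} is positive.
\end{theorem}

\begin{proof}
Write the nodes of $F_0$ as $z_{d+n}=x(q^nw)$, replacing $q$ by $q^{-1}$ if
necessary. The string that contains $x(w)$ has the form
$S=\{x(q^kw):-m<k<n\}$ with $m,n\ge1$. Since the roots are simple and the
strings are unlinked, no other string contains $x(q^kw)$ for $-m\le k\le n$.
Also $x(q^{-m}w)\ne x(q^kw)$ for $0<k<n$. Indeed, equality would give
$w^2q^{k-m}=\Delta$, and then $x(q^{1-m}w)=x(q^{k-1}w)$ would be a double root
or would satisfy $x^2=4\Delta$.

So $\Phi'$ retains from $S$ exactly the $n-1$ roots with $k>0$. In the same way
$\Phi''$ retains the $m-1$ roots with $k<0$. In both cases the strings remain
unlinked. Since $n+m=|S|+1$, the result follows from Propositions
\ref{prop:dim} and \ref{prop:glue}.
\end{proof}

\begin{proofof}{Theorem \ref{thm:real}}
Krawtchouk and geometric frames are covered by Theorems \ref{thm:convex} and
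\ref{thm:geom}, whose proofs do not use the present theorem. In the remaining
cases we may assume, after applying $*$, that one of the following holds in the
notation \eqref{eq:bc}:
\[
|q|=1\ne q;\qquad q<-1,\ bc\ne0;\qquad q>1,\ bc>0;\qquad
q=1,\ \th_i\text{ is quadratic in }i.
\]
Each condition is inherited by the pieces. We use induction on $d$, the case
$d\le1$ being trivial.

For $q\ne1$ the path $(b,c,b^*,c^*)\mapsto(tb,c/t,tb^*,c^*/t)$ is a slide of
$x_+$. Here $t>0$ if $q$ is real, and $|t|=1$ otherwise. We get $\th_0=\th_n$
when $t^2=cq^{-n}/b$, and this is solvable for $n=1$ or $n=2$. For $q=1$ we
replace $i$ by $i+t$ in both sequences, and $\th_0=\th_1$ for some real $t$. So
in every case there is a slide that ends in a collision. By Lemma
\ref{lem:collide} it meets a root. At the first such root, $\Phi'$ is positive
by Proposition \ref{prop:glue}(i). Its roots are real by induction, and the
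removed roots are nodes, which are real.
\end{proofof}

\begin{note}
Let $q$ not be a root of unity. We can now decide positivity in every case not
covered by Theorems \ref{thm:geom} and \ref{thm:hyp}. Make $P$ generic by Lemma
\ref{lem:move}, and slide $x_+$ toward a collision as above. If no root is met,
the system is not positive. Otherwise Theorem \ref{thm:rule} reduces the
question to one sign and two systems of smaller diameter. Systems with $d\le1$
are covered by Theorem \ref{thm:convex}.
\end{note}

\section{Convex frames}

\begin{proofof}{Theorem \ref{thm:convex}}
We use induction on $d$ in both directions. Suppose that $\Phi(F,P)$ is
positive. Decreasing $\nu_+$ ends in a collision at $\nu_+=\nu_-+s(d-1)$. By
Lemma \ref{lem:collide} we meet a first root $\xi(r)$, with
$\nu_-+s(d-1)<r<\nu_+$. The piece $\Phi'$ is positive. It is obtained by
removing roots $\xi(r),\xi(r-s),\ldots,\xi(r-(m-1)s)$ for some $m\ge1$. If
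$m<d$, its frame is convex with parameters $\nu_-$ and $r-ms$. The induction
hypothesis now gives the required inequalities.

Conversely, assume first that all the inequalities are strict. We show that
the system is positive and has dimension $2^d$. Slide $\nu_+$ down to $r_d$.
Since $\xi(r_d+s)\ge\xi(r_d-s)>\xi(r_{d-1})$ when $d\ge2$, both pieces have
polynomial $P/(x-\xi(r_d))$. In their frames, $\nu_+$ is replaced by $r_d-s$
and $r_d+s$. By induction $\Phi'$ is positive of dimension $2^{d-1}$.

We can slide from $\Phi'$ to $\Phi''$. Indeed, the eigenvalues remain
increasing on the way, because this is ensured by linear inequalities in
$\nu_+$ that hold at both ends. Moreover $x_+\ge\xi(r_d-s)$ throughout, so no
root is met. Hence $\Phi''$ is also positive of dimension $2^{d-1}$. The trace
\eqref{eq:trace} is positive, since both sequences increase and all roots are
less than $x_+$. Now apply Proposition \ref{prop:glue}(ii) and \eqref{eq:2d}.

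The case of weak inequalities follows by Lemma \ref{lem:gram}(ii).
\end{proofof}

\section{Geometric frames}

Here $\Delta=0$. Put $\phi(x,w)=x^2-\beta xw+w^2=(x-qw)(x-w/q)$. Applying
\eqref{eq:trace} to $\Phi$ and $\Phi^\downarrow$ gives
\begin{equation}\label{eq:gtrace}
\tr(E_dE^*_0)=\frac{P(x_+)}{\prod_{k=0}^{d-1}(x_+-q^{-k}x_-)},\qquad
\tr(E_dE^*_d)=\frac{P(x_-)}{\prod_{k=0}^{d-1}(x_--q^{k}x_+)}.
\end{equation}
So the product of these traces has the same sign as the product of the $d$
expressions in Theorem \ref{thm:geom}(ii). We say that a system {\em passes} if
it satisfies the conditions of that theorem.

\begin{proofof}{Theorem \ref{thm:geom}}
Assume first that $P$ is generic and that its real roots have distinct absolute
values. We use induction on $d$. A slide that meets no root affects neither
positivity nor passing. So we may assume that $x_\pm\ne0$ and that $x_-/x_+$ is
not a ratio of two roots.

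Multiplying both endpoints by $\lambda>0$ causes no collision, and it can be
done by a succession of small slides. Suppose that no $\lambda$ brings an
endpoint to a root. Then no root lies between the endpoints, so the system does
not pass. It is not positive either, since \eqref{eq:gtrace} is unbounded as
$\lambda\to0$. So we may assume that an endpoint is close to a root $y$. As
$\Downarrow$ merely interchanges $x_\pm$, we may take this endpoint to be
$x_+$.

Let $S$ be the string containing $y$. The pieces have geometric frames, up to
a rescaling of $A,A^*$ that does not change $P$. To form $\Phi'$ we remove
$S'=\{y,y/q,\ldots\}\cap S$, and to form $\Phi''$ we remove
$S''=\{y,qy,\ldots\}\cap S$. A nonreal root would survive in $\Phi'$, so by
induction we may assume that all roots are real. For a root $x$ let $\sigma(x)$
be the sign of its expression in (ii), and define $\sigma',\sigma''$ likewise
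for the pieces. By Theorem \ref{thm:rule}, Proposition \ref{prop:glue}(ii) and
induction, it suffices to prove that
\begin{equation}\label{eq:pass}
\Phi\text{ passes}\quad\Longleftrightarrow\quad
\Phi',\Phi''\text{ pass and }\textstyle\prod_x\sigma(x)=1.
\end{equation}

Removing a root $w$ of $S'$ moves the endpoint from $w$ to $w/q$. This
multiplies $\sigma(x)$ by the sign of $(w-x)(w/q-x)$, and also by $\sgn q$ if
$|w|>|x|$. The total factor is $\sgn\phi(x,w)$ if $|w|>|x|$, and is $1$
otherwise. Treating $S''$ in the same way, we get
\begin{equation}\label{eq:signs}
\sigma(x)\sigma'(x)=\prod_{\substack{w\in S'\\|w|>|x|}}\sgn\phi(x,w),\qquad
\sigma(x)\sigma''(x)=\prod_{\substack{w\in S''\\|w|<|x|}}\sgn\phi(x,w),
\end{equation}
for $x\notin S'$ and $x\notin S''$ respectively. This gives the forward
implication in \eqref{eq:pass}.

Suppose that both pieces pass. For $x\in S\setminus\{y\}$ the applicable
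product in \eqref{eq:signs} is empty, so $\sigma(x)=1$. Now let $x\notin S$.
Each $w\in S\setminus\{y\}$ occurs together with $x$ in one of the pieces, so
$\phi(x,w)\ge0$. Hence one product in \eqref{eq:signs} equals $1$ and the other
equals $\sgn\phi(x,y)$. Therefore $\sigma(x)=1$ and $\phi(x,y)>0$. Within $S$
we have $\phi(w,q^kw)=w^2(q^k-q)(q^k-q^{-1})\ge0$ for $k\ge1$. Finally, the
product condition gives $\sigma(y)=1$. This proves \eqref{eq:pass}.

Now let $P$ be arbitrary. If the system is positive, then by Lemma
\ref{lem:move} it is a limit of positive systems of the kind just treated. So
it passes, the inequalities (ii) staying strict because $P(x_\pm)\ne0$.
Conversely, suppose that it passes. Then its nonzero roots are distinct, by (i)
if $q>1$ and by (i), (ii) if $q<-1$. For small $\varepsilon>0$ replace each
nonzero root $y$ by $y|y|^\varepsilon$, and replace the zero roots by
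$\varepsilon,\varepsilon^2,\ldots$. All the inequalities become strict. So $P$
is a limit of passing polynomials of the kind just treated, and Lemma
\ref{lem:gram}(ii) applies.
\end{proofof}

\section{Hyperbolic frames, part I}

In this section and the next, all frames are hyperbolic with the same $h$. An
equivalence can interchange $a,a^*$ or negate both. So positivity depends only
on $|\nu_+|$, $|\nu_-|$ and $P$. Negating $a^*$ alone interchanges $\nu_\pm$
and replaces $x$ by $-x$. So each statement about right strings has a
counterpart for left strings.

Strings of lengths $\ell,\ell'$ and centers $\nu,\nu'$ are linked if and only
if, modulo $2\pi\sqrt{-1}/h$, one of the numbers $\pm\nu\pm\nu'$ belongs to
\begin{equation}\label{eq:link}
\Bigl\{\tfrac{|\ell-\ell'|}2+1,\ \tfrac{|\ell-\ell'|}2+2,\ \ldots,\ \tfrac{\ell+\ell'}2\Bigr\}.
\end{equation}
We write $S(u,v)$ for the right string with exponents $u+1,\ldots,v-1$. It is
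empty if $v=u+1$, and $S(u,v)=S(-v,-u)$. Two right strings are linked exactly
when they can be written as $S(u,v)$, $S(u',v')$ with $u-u'\in\Z$ and
$u<u'<v<v'$.

Call a configuration $(C;c)$ {\em good} if the system with strings $C$ and
$\nu_+=c$ is positive. By Proposition \ref{prop:slide} this does not depend on
$\nu_-$. Goodness is preserved when $c$ or the strings move through
configurations. We write $(C;\infty)$ when $|c|$ exceeds all the moduli. Call
$C$ {\em independent} if $2u\notin\Z$ and $u\pm u'\notin\Z$ for its distinct
members $S(u,v)$, $S(u',v')$. Call $(C;c)$ {\em independent} if in addition
$2c\notin\Z$ and $u\pm c\notin\Z$.

Let $C$ be independent. Let $y$ be an exponent of $S=S(u,v)\in C$, and suppose
that $c$ can move to $y$ without first meeting a root. By \eqref{eq:nodes} the
pieces at $y$ are
\begin{equation}\label{eq:cut}
\bigl((C\setminus S)\cup S(y,v);\,u\bigr),\qquad
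\bigl((C\setminus S)\cup S(u,y);\,v\bigr).
\end{equation}
Both eigenvalue sequences increase, so \eqref{eq:trace} has the sign of
$P(x_+)$. Theorem \ref{thm:rule} therefore reads as follows.

\begin{lemma}\label{lem:cut}
In this situation, $(C;c)$ is good if and only if both configurations
\eqref{eq:cut} are good and $C$ has an even number of moduli greater than
$|c|$.
\end{lemma}

\begin{lemma}\label{lem:product}
Let $C$ consist of the right strings of $P$. Then $\Phi(F,P)$ is positive if
and only if $(C;\nu_+)$ is good and the other strings, with the same $\nu_-$,
form a positive system.
\end{lemma}

\begin{proof}
The other strings have no root in $[2,\infty)$. So the last condition does not
depend on $\nu_+$, and these strings do not affect the sign of $P(x_+)$. By
Lemma \ref{lem:move} we may assume that $P$ is generic and $C$ is independent.
If $C$ is nonempty, slide $\nu_+$ to the nearest root and apply Theorem
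\ref{thm:rule}. The other strings pass unchanged into both pieces. The result
follows from Lemma \ref{lem:cut}, by induction on the total length of $C$.
\end{proof}

\begin{lemma}\label{lem:free}
\begin{itemize}
\item[\rm(i)] A system is positive if all its strings are free and have
$|\mathrm{Re}\,\nu|<1/2$.
\item[\rm(ii)] The goodness of a configuration is unchanged by deleting a
string with center $0$, or by deleting two equal strings with center less than
$1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
For a single string $S$, the configuration $(S;\infty)$ is good. This follows
by induction on the length, applying Lemma \ref{lem:cut} at the largest
exponent. Next let $(S;c)$ be a configuration in which $S$ has center $0$. An
even number of its moduli exceed $|c|$. Move $S$ slightly to make it
independent. In both pieces \eqref{eq:cut} all moduli are then less than
$\min(|u|,|v|)$. So $(S;c)$ is good.

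(i): Perturb the imaginary parts of the centers so that, up to sign, they agree
only within conjugate pairs. By \eqref{eq:link} we can then shrink the real
parts to zero without linking any strings. Strings with imaginary centers are
never linked to each other. Slide $\nu_+$ off $\frac12\Z$, and move one center
along the imaginary axis to $0$. Now use Lemma \ref{lem:product}, the preceding
paragraph, and induction on the number of strings.

(ii): For small $\varepsilon>0$, move the center $0$ to
$\varepsilon\sqrt{-1}$, or move the two centers $\nu$ to
$\nu\pm\varepsilon\sqrt{-1}$. Then apply (i) and Lemma \ref{lem:product}.
\end{proof}

The next lemma allows us to trade the endpoint $c$ for a long string. Let
$C_{\le y}$ be obtained from $C$ by deleting all exponents of absolute value
greater than $y$.

\begin{lemma}\label{lem:trade}
Let $C$ be independent.
\begin{itemize}
\item[\rm(i)] If $(C;\infty)$ is good, then so is $(C_{\le y};\infty)$ for all
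$y>0$.
\item[\rm(ii)] If $(C;c)$ is independent and good, then
$(C\cup S(c,M);\infty)$ is good for all large $M\in c+\Z$.
\item[\rm(iii)] Let $S=S(u,v)\in C$, where $v-1$ is the largest modulus of $C$.
Then $(C;\infty)$ is good if and only if $(C\setminus S;u)$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cut} at the largest exponent. The first piece gives the
forward implication in (iii). The second piece gives (i), by iteration.

(ii): Since $2c\notin\Z$, there is $u\in c+\Z$ with $0<u+M<1$. The string
$Z=S(u,M)$ has center less than $1/2$, and for large $M$ it has $c$ as an
exponent. Take $c_1$ slightly greater than $c$. By Lemma \ref{lem:free}(ii),
$(C\cup Z\cup Z;c_1)$ is good. Shift one copy of $Z$ slightly downward to get a
string $Z_1$, and then slide $c_1$ down to $c$. The first piece is
$(C\cup Z_1\cup S(c,M);u)$, and it is good. As $|u|>M-1$, we may replace $u$ by
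$\infty$. Now move the center of $Z_1=S(u_1,v_1)$ to $0$. On the way both
$|u_1|$ and $v_1$ exceed $M-1$, so $Z_1$ is never linked to another string.
Delete it by Lemma \ref{lem:free}(ii).

For the reverse implication in (iii), apply (ii) to $(C\setminus S;u)$, and
then apply (i) with $y=v-1$.
\end{proof}

When $2c\notin\Z$, a {\em $c$-gap} is a connected component of
$\R\setminus(\pm c+\Z)$. It has length less than $1$, and it contains exactly
one point of $\frac12\Z$, which is its midpoint.

\begin{lemma}\label{lem:parity}
Let $(C;c)$ be independent and good, with $c>0$. Put $T_\pm=S(\pm c,M_\pm)$,
where $M_\pm$ is large.
\begin{itemize}
\item[\rm(i)] Each $c$-gap in $(c,\infty)$ contains an even number of moduli of
$C$.
\item[\rm(ii)] If $S=S(u,v)\in C$ and $|u|<v-1$, then for each sign the
configuration $\bigl(((C\setminus S)\cup T_\pm)_{\le v-1};\,|u|\bigr)$ is
independent and good.
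\item[\rm(iii)] No member $S(u,v)$ of $C$ satisfies $|u|<c<v-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trade}(ii), $(C\cup T_\pm;\infty)$ is good. Truncating at
$v-1$ and applying Lemma \ref{lem:trade}(iii) to $S$ gives (ii).

For (i), let $z>c$ lie in $\pm c+\Z$, so that $z$ is an exponent of $T_+$ or
$T_-$. Truncate at $z$ and apply Lemma \ref{lem:trade}(iii) to that string. We
find that $(C_{\le z};c)$ is good. So $(c,z)$ contains an even number of moduli
of $C$. This holds for every such $z$, and (i) follows.

For (iii), suppose that $|u|<c<v-1$. The $u$-gap $G$ that contains $c$ lies in
$(|u|,v-1)$. Let $g\in\frac12\Z$ be its midpoint, so $2g\ge1$. Apply (i) to the
two configurations in (ii). It follows that the numbers of moduli of $T_+$ and
of $T_-$ in $G$ have the same parity. The only points of $\pm c+\Z$ in $G$ are
$c$ and $2g-c$. Neither is a modulus of $T_+$, whose moduli are at least $c+1$.
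The second is a modulus of $T_-$ exactly once, and the first is not. This is a
contradiction.
\end{proof}

\section{Hyperbolic frames, part II}\label{sec:hyp2}

\begin{proposition}\label{prop:adm}
A configuration is good if and only if it is admissible.
\end{proposition}

\begin{proof}
Conditions (i)--(iii) in this proof are those of Definition \ref{def:adm}. In
Steps 1--4 we assume that $(C;c)$ is independent and $c>0$. We call a string
{\em upper} if $n(S)>0$, and we call an upper string {\em even} or {\em odd}
according to the parity of $n(S)$. For $S=S(u,v)$ of length $\ell$ and center
$\nu\ge0$, put $e=\nu-\frac12$. Then
\[
v-1=\ell/2+e,\qquad -u=\ell/2-e.
\]
Let $\delta_\ell$ be the distance from $c$ to $\ell/2+\Z$, so that
$\delta_\ell+\delta_{\ell+1}=\frac12$. Call the configuration {\em tidy} if
every upper string satisfies
\begin{equation}\label{eq:tidy}
c<\ell/2-|e|,\qquad e<\delta_\ell.
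\end{equation}
An upper string with $e<0$ satisfies \eqref{eq:tidy} automatically. Under
\eqref{eq:tidy}, the moduli of $S$ are $\ell/2+e$ together with the positive
members of the pairs $\ell/2-j\pm e$ $(j=1,2,\ldots)$. At most one of these
pairs is separated by $c$. Hence
\begin{equation}\label{eq:odd}
S\text{ is odd}\quad\Longleftrightarrow\quad|e|<\delta_\ell.
\end{equation}

{\em Step 1. A configuration that is good, or that satisfies {\rm(i)} and
{\rm(ii)}, is tidy.}
Let $S$ be upper with $e>0$, so that $|u|<v-1$. If (i), (ii) hold, then $S$ is
odd, and there is an odd string of the same length with $e'<0$ and
$e\le|e'|$. That string satisfies \eqref{eq:tidy} and \eqref{eq:odd}, and
therefore $S$ satisfies \eqref{eq:tidy}.

Now suppose that the configuration is good. Then $c<|u|$ by Lemma
\ref{lem:parity}(iii). If $\pm c+\Z$ met the interval $(|u|,v-1)$, then one of
the truncated strings $T_\pm$ in Lemma \ref{lem:parity}(ii) would violate Lemma
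\ref{lem:parity}(iii) for the endpoint $|u|$. So this interval lies in a
$c$-gap. In particular its length is less than $1$, which forces $u<0$. Thus it
equals $(\ell/2-e,\ell/2+e)$, and \eqref{eq:tidy} follows.

{\em Step 2. Suppose that upper strings are moved subject to \eqref{eq:tidy}.
Then an upper string can become linked only to an upper string of the same
length, and only when $e+e'=0$.}
An upper string $S(u,v)$ has $u<-c$ and $v>c+1$. A string $S(u',v')$ that is
not upper has $|u'|,|v'|<c+1$. So these two are not linked. The centers of two
upper strings are less than $\frac12+\delta_\ell$ and $\frac12+\delta_{\ell'}$.
Their sum is thus less than $2$, and it is less than $3/2$ if
$|\ell-\ell'|=1$. Now use \eqref{eq:link}.

Let $S$ be an even upper string in a tidy configuration. Then
$e<-\delta_\ell$. Decrease $e$ to $-1/2$. No modulus meets $c$, and by Step 2
no linking occurs. So by Lemma \ref{lem:free}(ii) we may delete $S$ without
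changing goodness. In Steps 3 and 4 we therefore assume that the configuration
is tidy and that all its upper strings are odd.

{\em Step 3. A good configuration satisfies {\rm(i)} and {\rm(ii)}.}
Condition (i) follows from Step 1 and \eqref{eq:odd}. For (ii), fix the length
$\ell$ of an upper string, and let $G$ be the $c$-gap with midpoint $\ell/2$.
Then $G\subseteq(c,\infty)$. By \eqref{eq:odd}, an upper string of length
$\ell$ has the single modulus $\ell/2+e$ in $G$. Every other string has either
no modulus in $G$, or two that are symmetric about $\ell/2$. By Lemma
\ref{lem:parity}(i), the number of upper strings of length $\ell$ is even.

Let $S=S(u,v)$ be one of them, with $e>0$. The interval $(\ell/2-e,\ell/2+e)$
is a $u$-gap inside $G$, and it contains no modulus of $T_+$. By Lemma
\ref{lem:parity}(i),(ii) it contains an even number of moduli of
$C\setminus S$. So an even number of upper strings of length $\ell$ have
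$|e'|<e$. In other words, $S$ has an odd position in the list of (ii).

{\em Step 4. If {\rm(i)} and {\rm(ii)} hold, then $(C;c)$ is good if and only
if $(C^0;\infty)$ is good.}
Take the first two strings in one of the lists of (ii). They have
$|e_1|<|e_2|<\delta_\ell$ and $e_2<0$. Move $e_1$ to $e_2$. No modulus meets
$c$. No linking occurs, by Step 2, since the later strings in the list have
larger $|e|$. Delete the two equal strings by Lemma \ref{lem:free}(ii), and
repeat.

\smallskip
Together with Lemma \ref{lem:trade}(iii), these steps show that for an
independent configuration
\begin{equation}\label{eq:final}
(C;c)\text{ is good}\quad\Longleftrightarrow\quad
\text{(i), (ii) hold and }(C^0\setminus S;u)\text{ is good}.
\end{equation}
Here $S=S(u,v)$ is the string chosen in (iii), and the last condition is
omitted if $C^0$ is empty.

{\em Step 5. The equivalence \eqref{eq:final} holds for every configuration.}
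First, $(C^0\setminus S;u)$ is a configuration. Otherwise some $S(u',v')$ in
$C^0\setminus S$ would have $u$ as an exponent, so that $u'<u<v'\le v$. If
$v'<v$ then this string is linked to $S$. If $v'=v$ then it contradicts the
choice of $S$.

Perturb $(C;c)$ to an independent configuration in which $S$ still has the
largest modulus of $C^0$. This changes neither goodness statement in
\eqref{eq:final}, and it changes none of the numbers $n(S')$. It does not
affect (i), because an upper string with center $1/2$ is odd. Unlinked strings
of equal length have $e+e'\ne0$. So in each list of (ii) the signs of the $e$
are unchanged, except possibly in the first position. Hence (ii) is not
affected either.

The proposition follows from \eqref{eq:final}, by induction on the number of
strings.
\end{proof}

\begin{lemma}\label{lem:twins}
An admissible configuration does not contain two equal strings with center
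greater than $1/2$.
\end{lemma}

\begin{proof}
We use induction on the number of strings. If the two strings are upper, then
they violate (i) or (ii) of Definition \ref{def:adm}. So they lie in $C^0$, and
by induction one of them is the string $S(u,v)$ chosen in (iii). The other is
then an upper string of $(C^0\setminus S;u)$ with $e>0$. The first argument of
Step 1 gives $|u|<\ell/2-e=-u$, which is impossible.
\end{proof}

\begin{proofof}{Theorem \ref{thm:hyp}}
Apply Lemma \ref{lem:product} to the right strings and then to the left
strings, and use Proposition \ref{prop:adm}. It remains to treat a system all
of whose strings are free. If they all have $|\mathrm{Re}\,\nu|<1/2$, then the
system is positive by Lemma \ref{lem:free}(i).

Suppose that the system is positive and that some center $\nu$ has real part
$r\ge1/2$. Then $\bar\nu$ is the center of another string of the same length.
These two are unlinked, so $r>1/2$. Perturb the pair so that none of $2r$,
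$r\pm\nu_+$, $r\pm\mathrm{Re}\,\nu'$ lies in $\frac12\Z$, where $\nu'$ runs
over the other centers. By \eqref{eq:link} and Lemma \ref{lem:move}, we can now
move $\nu$ and $\bar\nu$ vertically to $r$ and retain positivity. By Lemma
\ref{lem:product} and Proposition \ref{prop:adm}, the two resulting right
strings form an admissible configuration. This contradicts Lemma
\ref{lem:twins}.
\end{proofof}

\section{Directions for further research}

\begin{problem}
Solve Problem \ref{prob:main} for non-monotone eigenvalue sequences when $q$ is
a root of unity. The Bannai--Ito case $q=-1$ is of particular interest.
\end{problem}

\begin{problem}
Find a closed form for the recursion of Theorem \ref{thm:rule} when
$\Delta\ne0$ and the eigenvalue sequences are not both monotone.
\end{problem}

\begin{problem}
Theorems \ref{thm:convex} and \ref{thm:geom} confine the irreducible modules of
a graph with classical parameters to an explicit region. Combine this with
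integrality conditions to decide which points of the region occur.
\end{problem}

\bigskip\noindent
{\bf Keywords.} Tridiagonal pair, Drinfel'd polynomial, $q$-Onsager algebra,
unitary representation, distance-regular graph.

\noindent
{\bf 2020 Mathematics Subject Classification.} 05E30, 15A21, 15A63, 17B37.

\end{document}
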